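\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tW}{\widetilde W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[No Carter constant for black holes with scalar hair]{Rotating black holes with long-range scalar hair have no Carter constant of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rotating asymptotically flat spacetime with a long-range massless scalar field has no Carter-like integral of any degree. This proves the conjecture of Owen, Yunes and Witek for the black holes of scalar Gauss--Bonnet gravity, and for those of dynamical Chern--Simons gravity with nonzero scalar dipole moment.
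\end{abstract}

\maketitle

\section{Introduction}

Consider a stationary axisymmetric metric in the standard (circular) form
\begin{equation}\label{metric}
g=-f\,(dt+\omega\, d\varphi)^2+f^{-1}\bigl(e^{2\gamma}(d\rho^2+dz^2)+\rho^2B^2d\varphi^2\bigr),
\end{equation}
and a real scalar field $\psi$. All functions depend only on $z=r\cos\theta$ and $\rho=r\sin\theta$, and are defined for $r>r_0$. A \emph{Killing tensor} of degree $d$ is the same as an integral of the geodesic flow which is a homogeneous polynomial of degree $d$ in the momenta. We call it \emph{invariant} if it Poisson-commutes with $p_t$ and $p_\varphi$, and \emph{trivial} if it is a polynomial with constant coefficients in $p_t$, $p_\varphi$ and $g^{ab}p_ap_b$. Liouville integrability requires a fourth integral besides these three. For the Kerr metric it is the Carter constant \cite{Carter}, a nontrivial invariant Killing tensor of degree two.

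Does the Carter constant survive, possibly with a higher degree, if the black hole carries a scalar field? This question has been studied mostly for scalar Gauss--Bonnet gravity and dynamical Chern--Simons gravity. Their Lagrangians are obtained from the Einstein-scalar one by adding $\alpha\psi$ times the Gauss--Bonnet, respectively the Pontryagin, density, where $\alpha\ne0$ is a constant. C\'ardenas-Avenda\~no, Guti\'errez, Pach\'on and Yunes \cite{CGPY} conjectured that the exact Chern--Simons black holes do have a fourth integral. Owen, Yunes and Witek \cite{OYW} searched for it among Killing tensors, and conjectured that the exact rotating black holes of both theories have none. We confirm the latter conjecture, for Killing tensors of all degrees, by a theorem which uses only the far field.

We call $(g,\psi)$ \emph{asymptotically flat} if each of the functions $\log f$, $\gamma$, $B-1$, $\psi$ and $\omega/\sin^2\theta$ has an asymptotic expansion $\sum_{j\ge1}c_j(\theta)r^{-j}$, which can be differentiated term by term and whose coefficients are smooth on the sphere. We consider field equations
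\begin{equation}\label{field}
\operatorname{Ric}=2\,d\psi\otimes d\psi+\T,\qquad \Box\psi=\T_0,
\end{equation}
in which $\T$ and $\T_0$ are finite (possibly empty) sums of terms of the following kind. Each term is a smooth function of $\psi$ times a contraction, by the metric and the volume form, of at least two factors $\nabla^i\mathrm{Riem}$ ($i\ge0$) or $\nabla^i\psi$ ($i\ge1$). If $\nabla^i\mathrm{Riem}$ is counted as $i+3$ and $\nabla^i\psi$ as $i+1$, the total must be at least $6$. In the two theories above, the terms are $\mathrm{Riem}\cdot\nabla^2\psi$, $\nabla\mathrm{Riem}\cdot\nabla\psi$ and $\mathrm{Riem}\cdot\mathrm{Riem}$, so both are of this type. They remain so if $\alpha\psi$ is replaced by any smooth coupling function.

The mass $M$, the angular momentum $J$ and the scalar charge $Q$ of a solution are read from the leading terms $f=1-2M/r+\dots$, $\omega=2J\sin^2\theta/r+\dots$ and $\psi=Q/r+\dots$. We say that $\psi$ is \emph{long-range} if it has a nonzero multipole moment, that is, if for some $l\ge0$ the coefficient of $r^{-l-1}$ in $\psi$ is not orthogonal to the Legendre polynomial $P_l(\cos\theta)$.

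\begin{thm}\label{thm:main}
Let $(g,\psi)$ be an asymptotically flat solution of \eqref{field} of the form \eqref{metric}, with $M\ne0$ and with long-range $\psi$. Assume that $J\neq0$ or $Q=0$. Then every invariant Killing tensor of $g$, of any degree, is trivial.
\end{thm}

The Kerr metric shows that an assumption on $\psi$ is needed. The spherically symmetric solutions with a scalar charge show that the case $J=0$, $Q\ne0$ has to be excluded.

\begin{cor}\label{cor}
An asymptotically flat black hole of the form \eqref{metric} with $MJ\ne0$ has only trivial invariant Killing tensors in each of the following cases.
\begin{itemize}
\item[(A)] It solves the equations of scalar Gauss--Bonnet gravity, and its exterior has a Cauchy surface with one end, bounded by the bifurcation sphere of a Killing horizon.
\item[(B)] It solves the equations of dynamical Chern--Simons gravity, and its scalar dipole moment is not zero.
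\end{itemize}
\end{cor}

Case (B) is immediate. In case (A), Prabhu and Stein \cite[Theorem 1]{PS} proved that $Q$ is a nonzero numerical multiple of the product of $\alpha$, the surface gravity and the Euler characteristic of the bifurcation surface. Hence $Q\ne0$, whatever the size of the spin and of the coupling.

The assumption in (B) holds for small coupling, which is the regime considered in \cite{CGPY,OYW}; see \cite[(22)]{YYT} and \cite[\S4.4]{CR}. Indeed, let $r_+$ be the Boyer--Lindquist horizon radius of a nonextremal Kerr metric. Integrating the scalar equation on this background against the homogeneous solution $(r-M)\cos\theta$, one finds that the term linear in $\alpha$ in the dipole moment is a nonzero multiple of $J\,(M^2+2r_+(r_+-M))$. We do not discuss the existence of exact solutions. They were constructed numerically in \cite{DHR1,DHR2}, and circularity is known for solutions obtained perturbatively from general relativity \cite{Xie}.

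The earlier results on these black holes concern metrics truncated in the spin and in the coupling. For them, Killing tensors were excluded in degree 2 in both theories and up to degree 6 in the Chern--Simons case \cite{YYT,OYW}, and chaotic orbits were observed numerically \cite{DCY}. For certain explicit vacuum metrics, integrals of bounded degree were excluded by computer algebra \cite{KM12,Vollmer}, and for a Zipoy--Voorhees metric all degrees were excluded by differential Galois theory \cite{MPS}. These methods need a formula for the metric, which is not available here. In Newtonian gravity, integrals of degree 2 and 4 are known to impose relations on the multipole moments \cite{Will,Markakis}.

We also derive relations on the multipole moments, but in a way that does not depend on the degree. An integral must commute with the Hamiltonian $\chi$ which generates the monodromy of complex geodesics around $z-i\rho=\infty$. The use of such branching as an obstruction goes back to Kozlov and Ziglin, see \cite{Kozlov,Ziglin}. The main step is to let the energy tend to the (generally complex) value at which the leading coefficient of $\chi$ vanishes. This determines all multipole moments up to finitely many constants, and one more relation then gives a contradiction.

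\section{Facts about the far field and its integrals used in the proof}

\subsection{A Killing tensor is determined by its expansion at infinity.}

It is classical that a Killing tensor which vanishes to a high order at one point is zero; see \cite{Thompson,Wolf}, and also \cite[\S3]{KM16} and \cite[\S2.5]{M19}. We need the same statement at infinity. We work away from the axis, in the Cartesian coordinates corresponding to $(t,\rho,\varphi,z)$.

\begin{thm}\label{thm:jet}
The components of an invariant Killing tensor $K$ of an asymptotically flat metric have termwise differentiable asymptotic expansions in the functions $c(\theta,\varphi)\,r^j\log^ir$, where the integers $j$ and $i\geq 0$ are bounded above. If the expansions vanish, then $K=0$.
\end{thm}

\begin{proof}
The $d$-th prolongation of the Killing equation expresses all partial derivatives of order $d+1$ through the lower ones \cite[\S3]{KM16}. Schematically, $\partial^{d+1}K=\sum_{i\le d}\partial^{d-i}\Gamma\cdot\partial^iK$, where the Christoffel symbols $\Gamma$ are $O(r^{-2})$. So $Y=(r^i\partial^iK)_{i\le d}$ satisfies $r\partial_rY=AY$ and $\partial_\theta Y=\tilde AY$, where $A$ and $\tilde A$ have expansions in nonpositive powers of $r$. The limit of $A$ is triangular, with diagonal entries in $\{0,\dots,d\}$.

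Along one ray the first system has a regular singular point with integer exponents, which gives the expansion on this ray. The second system extends it to the other rays, and the two systems show that it can be differentiated. If $Y\ne0$, then $|Y|\ge r^{-C}$ for large $r$ by Gronwall's inequality, so the expansion is not zero.
\end{proof}

From now on we work with the expansions as formal series.

\subsection{Rearranging the expansion of the metric.}

Put
$$u=z+i\rho,\qquad v=z-i\rho,\qquad w=v^{1/2},\qquad\text{so that } r=u^{1/2}w .$$
A homogeneous element of $\C[z,\rho^{\pm1},r^{-1}]$ expands in a Laurent series in $1/w$ whose coefficients are multiples of powers of $u^{1/2}$. We call the highest power of $w$ its \emph{order}. For example, $r^{-j}P_l(\cos\theta)$ has degree $-j$ and order $l-j$. If all homogeneous terms of an expansion have order at most $-s$, we write it as $O(w^{-s})$ and rearrange it as
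$$\sum_{j\ge s}c_j(u)\,w^{-j},\qquad c_j\in u^{j/2}\,\C((1/u))\subset\F:=\C((u^{-1/2})).$$
The coefficient of $1/w$ collects the multipole terms, like the leading order function of \cite{BH}.

Let $\lambda=\log f$, $R=\rho B$ and $\Omega=2i\omega$. The metric has constant components in the frame
$$
e_0=f^{-1/2}\partial_t,\quad e_1=f^{1/2}R^{-1}(\partial_\varphi-\omega\partial_t),\quad e_2=w\,\partial_v,\quad e_3=2fe^{-2\gamma}w^{-1}\partial_u .
$$
In terms of the flat gradient and divergence of the $(\rho,z)$-plane, the equations \eqref{field} give (cf. \cite[Ch. 18, 19]{Exact})
\begin{gather}
R^{-1}\dv(R\nabla\lambda)+f^2R^{-2}|\nabla\omega|^2\approx0,\qquad \dv(f^2R^{-1}\nabla\omega)\approx0,\qquad R^{-1}\dv(R\nabla\psi)\approx0,\label{three}\\
R^{-1}\dv\nabla R\approx0,\label{eqB}\\
2R_v\gamma_v=R_{vv}+R\left(\tfrac12\lambda_v^2-\tfrac12f^2R^{-2}\omega_v^2+2\psi_v^2+\T(\partial_v,\partial_v)\right),\label{eqgamma}
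\end{gather}
and the analog of \eqref{eqgamma} with $u$ in place of $v$. Here ``$\approx0$'' means equality to a linear combination of $\T_0$ and $\T(e_a,e_b)$, $a,b\in\{0,1\}$, whose coefficients are constants times $e^{2\gamma}$ times powers of $f$.

\begin{thm}\label{thm:orders}
After a formal change $u\mapsto u+\sum_{j\ge1}c_ju^{-j}$ with real $c_j$, and the same change of $v$, there are $S,D,\sigma,\gamma_0\in\F$ such that
\begin{equation}\label{orders}
\begin{gathered}
1/f=1+S/w+O(w^{-2}),\qquad \Omega=Dw+O(1),\qquad \psi=\sigma/w+O(w^{-2}),\\
\gamma=\gamma_0+O(w^{-2}),\qquad B=1+O(w^{-4}).
\end{gathered}
\end{equation}
The function $\T_0$ and the frame components of $\T$ are $O(w^{-6})$. Their coefficients of $w^{-6}$ are polynomials in $S,D,\sigma$ and their derivatives with respect to $e^{-2\gamma_0}\frac{d}{du}$.
\end{thm}

\begin{proof}
We first show that \eqref{orders} implies the statement on $\T$ and $\T_0$, without using the field equations. The fields $e_2,e_3$ lower the order by at least one. The nonzero brackets are, for $a=2,3$,
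$$
[e_a,e_0]=-\tfrac12e_a(\lambda)e_0,\quad [e_a,e_1]=e_a(\tfrac12\lambda-\log R)e_1-\tfrac fRe_a(\omega)e_0,\quad [e_2,e_3]=e_2(\lambda-2\gamma-\log w)e_3 .
$$
The structure functions are therefore $O(w^{-1})$. Their terms of order $-1$ are those of the flat metric $-dt^2+du\,dv-\frac14v^2d\varphi^2$. Their coefficients of $w^{-2}$ are constant linear combinations of $S,D$ and their derivatives. Hence the frame components of $\nabla^i\mathrm{Riem}$ are $O(w^{-i-3})$ and those of $\nabla^i\psi$ are $O(w^{-i-1})$, with leading coefficients linear in $S,D,\sigma$ and their derivatives. The claim follows from our assumption on $\T$ and $\T_0$.

Now we prove \eqref{orders} by induction on the degree. Suppose that the terms of degree greater than $-j$ of $\lambda$, $\omega/\rho$, $\psi$, $B$, $\gamma$ lie in $\C[z,\rho^{\pm1},r^{-1}]$ and satisfy \eqref{orders}. The linear parts of \eqref{three} and \eqref{eqB} are
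$$\Delta\lambda,\qquad(\Delta-\rho^{-2})(\omega/\rho),\qquad\Delta\psi,\qquad\rho^{-1}\dv\nabla(\rho B),$$
where $\Delta$ is the Laplacian of $\mathbb R^3$. So the terms of degree $-j$ solve Poisson equations whose right-hand sides are computed from the previous terms. These right-hand sides have order at most $-4$, and at most $-6$ in the last equation. By regularity on the axis they are $r^{-j-2}$ times polynomials in $\cos\theta$, with an extra factor $\sin\theta$ in the second equation.

Expand in the angular eigenfunctions, which are $P_l$, $P_l^1$, $P_l$ and $\sin((l+1)\theta)/\sin\theta$ respectively. We obtain particular solutions of order at most $-2$, and at most $-4$ for $B$. The homogeneous solutions of the first three equations have $l=j-1$, and so have order $-1$. The homogeneous solution for $B$ is $c\rho^{-1}\operatorname{Im}u^{1-j}$, $j\ge2$. We remove it by taking $u+cu^{1-j}$ as the new $u$, which does not affect the other terms found so far.

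Finally, \eqref{eqgamma} and its analog show that the term $\gamma_{(j)}$ of degree $-j$ satisfies $\partial_v\gamma_{(j)}=O(w^{-4})$ and $\partial_u\gamma_{(j)}=O(1)$. Since $-j\gamma_{(j)}=(u\partial_u+v\partial_v)\gamma_{(j)}$, it has the required form.
\end{proof}

If $\sigma=0$, then $\psi=O(w^{-2})$ also in the original coordinates. The coefficient of $r^{-l-1}$ in $\psi$ is then a polynomial in $\cos\theta$ of degree less than $l$. Thus $\sigma\ne0$ for a long-range field.

Put $W=\frac12(S+D)$ and $\tW=\frac12(S-D)$. The leading terms of the fields give $W,\tW=Mu^{-1/2}+\dots$, $D=-iJu^{-3/2}+\dots$ and $\sigma=Qu^{-1/2}+\dots$. The $u$-analog of \eqref{eqgamma} gives $\partial_u\gamma_0=-W_u\tW_u-\sigma_u^2$, so $\gamma_0=O(u^{-2})$. We define $U=u+O(1/u)$ by $dU=e^{2\gamma_0}du$, use it instead of $u$ as the independent variable, and denote $d/dU$ by a prime. Then
\begin{equation}\label{equ}
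u''=2(W'\tW'+\sigma'^2).
\end{equation}
We will constantly use the series
\begin{equation}\label{hZ}
h:=W\tW=M^2U^{-1}+\dots,\qquad Z:=\tW W'-W\tW'=iMJ\,U^{-3}+\dots .
\end{equation}

\subsection{The reduced geodesic flow.}

Fix complex values $p_t=-E$, $2ip_\varphi=m$ and $g^{ab}p_ap_b=-\mu^2$, normalized by $E^2-\mu^2=1$. The last of the three relations reads $4p_Up_v=\Lambda$, where
\begin{equation}\label{Lambda}
\Lambda=e^{2(\gamma-\gamma_0)}\left(\frac{E^2}{f^2}-\frac{\mu^2}{f}-\frac{(m+E\Omega)^2}{(v-u)^2B^2}\right)=1+\sum_{j\ge1}\Lambda_jw^{-j}.
\end{equation}
Put $p=2p_U$ and take $v$ as the time. Then $dU/dv=\Lambda/p^2$ and $dp/dv=\Lambda_U/p$. So an integral $F(U,v,p)$ satisfies
\begin{equation}\label{flow}
F_v=\{\Lambda/p,F\},\qquad\text{where }\{G,F\}=(\ad G)F:=G_pF_U-G_UF_p .
\end{equation}

To compute the first $\Lambda_j$, define $W_3,\tW_3,\sigma_3\in U^{1/2}\C((1/U))$ and $\Omega_0=O(U^{-2})$ by
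\begin{equation}\label{W3}
\begin{gathered}
W_3'=(\tfrac12u-h)W'+\tfrac14u'W,\qquad \tW_3'=(\tfrac12u-h)\tW'+\tfrac14u'\tW,\\
\sigma_3'=\tfrac12u\sigma'+\tfrac14u'\sigma,\qquad\Omega_0'=2Z.
\end{gathered}
\end{equation}
Put $S_3=W_3+\tW_3$, $D_3=W_3-\tW_3$ and $h_4=W\tW_3+\tW W_3$. Let $\PP$ be the algebra generated by $W,\tW,\sigma,u,\Omega_0$ and their derivatives. We write $\equiv$ for equality up to an element of $\PP[E]$; note that such elements do not depend on $m$.

\begin{thm}\label{thm:Lambda}
We have $\Lambda_1=(E^2+1)S$, \ $\Lambda_2=(6E^2+\frac32)h-\frac12\sigma^2$, and
\begin{align*}
\Lambda_3&\equiv(E^2+1)S_3-2mED,\\
\Lambda_4'&\equiv\left((2E^2+\tfrac54)h_4+2E^2SS_3+6E^2DD_3-\tfrac32\sigma\sigma_3-2mE\Omega_0\right)'.
\end{align*}
\end{thm}

\begin{proof}
We compare $(g,\psi)$ with the formal solution of the equations with $\T=0$, $\T_0=0$, $B=1$ which has the same $W,\tW,\sigma$. Let $\mathcal L=\partial_u\partial_v+\frac{\partial_u-\partial_v}{2(v-u)}=\frac14\Delta$. In the form of Ernst \cite{Ernst}, these equations are
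$$
\mathcal L\xi=-\frac{2\tilde\xi\,\xi_u\xi_v}{1-\xi\tilde\xi},\qquad \mathcal L\tilde\xi=-\frac{2\xi\,\tilde\xi_u\tilde\xi_v}{1-\xi\tilde\xi},\qquad\mathcal L\psi^\circ=0.
$$
The metric is recovered from
$$
\frac1{f^\circ}=\frac{(1+\xi)(1+\tilde\xi)}{1-\xi\tilde\xi},\qquad d\Omega^\circ=(v-u)(\Theta_udu-\Theta_vdv),\qquad\Theta=\frac{(1+\tilde\xi)^2d\xi-(1+\xi)^2d\tilde\xi}{(1-\xi\tilde\xi)^2},
$$
and $\gamma^\circ_v=(v-u)\bigl(\xi_v\tilde\xi_v(1-\xi\tilde\xi)^{-2}+(\psi^\circ_v)^2\bigr)$. Note that
\begin{equation}\label{Lc}
\mathcal L\bigl(c(u)w^{-j}\bigr)=\tfrac{1-j}2\,c_u\,w^{-j-2}+O(w^{-j-4}).
\end{equation}
Hence we can solve recursively in odd powers of $1/w$, with coefficients in $u^{1/2}\C((1/u))$. The first step of the recursion is \eqref{W3}, so
$$\xi=\frac Ww+\frac{W_3}{w^3}+\dots,\qquad\tilde\xi=\frac\tW w+\frac{\tW_3}{w^3}+\dots,\qquad\psi^\circ=\frac\sigma w+\frac{\sigma_3}{w^3}+\dots.$$
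Substitution gives
\begin{align*}
1/f^\circ&=1+Sw^{-1}+2hw^{-2}+(S_3+Sh)w^{-3}+2(h_4+h^2)w^{-4}+\dots,\\
\Omega^\circ&=Dw+\Omega_0+(uD-hD-3D_3)w^{-1}+\dots,\\
\gamma^\circ&=\gamma_0-\tfrac14(h+\sigma^2)w^{-2}-\tfrac18\bigl(3h_4+6\sigma\sigma_3+2h^2-u(h+\sigma^2)\bigr)w^{-4}+\dots .
\end{align*}
Inserting these series in \eqref{Lambda}, we obtain the theorem for the model solution.

The functions $\lambda$, $\omega/\rho$, $\psi$ differ from those of the model by $O(w^{-2})$. Suppose that they differ by $c(u)w^{-j}+\dots$, with $2\le j\le4$. The nonlinear terms of \eqref{three} then differ by $O(w^{-j-3})$. By \eqref{Lc} and Theorem \ref{thm:orders}, we have $c'=0$ for $j=2,3$, and the components of $c'$ lie in $\PP$ for $j=4$.

For $j=2$ the constant $c$ is zero. Indeed, in both solutions the terms of degree $-1$ are multiples of $1/r$, and so do not contain $w^{-2}$. For $j=3$ it is zero because $c$ contains only half-integer powers of $u$. So the difference starts at $w^{-4}$. By \eqref{eqB} and then \eqref{eqgamma}, $B-1$ and $\gamma-\gamma^\circ$ also start at $w^{-4}$, with coefficients whose derivatives lie in $\PP$. Consequently $\Lambda_1,\Lambda_2,\Lambda_3$ are those of the model, and $\Lambda_4'$ differs from that of the model by an element of $\PP[E]$.
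\end{proof}

\subsection{Killing tensors give formal integrals.}

Let $\RR=\F[\log U]$. A \emph{formal integral} is a solution of \eqref{flow} in $\RR((1/w))[\log v][p^{\pm1}]$. Its \emph{constant term} is the coefficient of the monomial $1$.

\begin{thm}\label{thm:formal}
If $g$ has a nontrivial invariant Killing tensor $K$ of degree $d$, then there is a nonzero formal integral $F$ with zero constant term, which has degree at most $d$ in $p$ and depends polynomially on $E$ and $m$.
\end{thm}

\begin{proof}
For the moment we do not normalize $\mu$. Put $\hat\Lambda=e^{2\gamma_0}\Lambda$ and eliminate $p_v$ from $K$ by $4p_up_v=\hat\Lambda$. We get $\sum_{|k|\le d}F_k(2p_u)^k$, where the $F_k$ are polynomials in $E,m,\mu^2$, homogeneous in $E,m,\mu$. They have expansions as in Theorem \ref{thm:jet}, and satisfy
$$\partial_vF_{k-2}=-\hat\Lambda\,\partial_uF_k-k\hat\Lambda_uF_k .$$

Let $\zeta=u^{1/2}/w=e^{i\theta}$. Consider finite sums of the functions $u^j(\log u)^a(\log v)^bc(\zeta)$, where $c$ is meromorphic in the simply connected domain $\{|\zeta|<1\}\cup\{\operatorname{Im}\zeta>0\}$ and has no pole except $0$. This class contains the homogeneous terms of $\hat\Lambda$. It is closed under products, derivatives and integration in $v$. A term of an expansion which is killed by $\partial_v$ is $u^j$ times a polynomial in $\log u$, and so belongs to the class too.

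By descending induction on $k$, all terms of all $F_k$ belong to this class. Their orders are bounded, since each of the finitely many integrations raises the order by at most two. Expanding at $\zeta=0$, we obtain a formal integral.

Its constant term is a polynomial in $E,m,\mu^2$, and so comes from a trivial Killing tensor. We subtract it. The rest is not zero by Theorem \ref{thm:jet}, and by homogeneity it is not zero for $\mu^2=E^2-1$.
\end{proof}

We can restrict $F$ to any irreducible curve in the $(E,m)$-plane, after dividing it by the highest possible power of the equation of the curve. The result is a nonconstant formal integral along this curve.

\subsection{The normal form.}

Write \eqref{flow} as $F_v=\{H,F\}$ with $H=\Lambda/p$. The substitution $F=e^{\ad G}\tilde F$ replaces $H$ by
$$e^{-\ad G}H-\frac{1-e^{-\ad G}}{\ad G}\,G_v=H-G_v-\{G,H\}+\tfrac12\{G,G_v\}+\dots .$$
For $l=1,2,\dots$ in turn, let $G_l$ be the termwise $v$-primitive of all terms of the current Hamiltonian that contain $p^{1-2l}$, except the one proportional to $1/v$. Then $\Phi=e^{\ad G_1}e^{\ad G_2}\cdots$ acts on Laurent series in $1/p$, and $F=\Phi\tilde F$ reduces \eqref{flow} to
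\begin{equation}\label{normal}
\tilde F_v=v^{-1}\{\chi,\tilde F\},\qquad\chi=\chi_1(U)\,p^{-1}+\chi_3(U)\,p^{-3}+\dots .
\end{equation}
Put $\Lambda_0=1$. By induction, each term of $G_l$ is a constant times
\begin{equation}\label{terms}
\Lambda_{j_1}^{(i_1)}\cdots\Lambda_{j_l}^{(i_l)}\,w^{2l-j_1-\dots-j_l}\,p^{1-2l},
\end{equation}
and all $j$'s vanish only in the term $v/p$ of $G_1$. In the same way, $\chi_{2l-1}$ is a combination of such products of $l$ factors $\Lambda_j^{(i)}$ with $j_1+\dots+j_l=2l$.

Explicitly, $G_1=p^{-1}\sum_{j\ne2}\Lambda_jw^{2-j}/(1-j/2)$, and $\chi_3/p^3$ is the coefficient of $1/v$ in $-\frac12\{G_1,\partial_vG_1\}$. Hence
$$\chi_1=\Lambda_2,\qquad\chi_3=\Lambda_4'+2(\Lambda_1\Lambda_3'-\Lambda_1'\Lambda_3).$$
The derivatives of $W_3,\tW_3,\sigma_3$ lie in $\PP$, and $SD'-S'D=2Z$. So Theorem \ref{thm:Lambda} gives
\begin{equation}\label{chi3}
\chi_3\equiv-4mE(2E^2+3)Z-(b_1W'+b_2\tW')W_3-(b_1\tW'+b_2W')\tW_3-\tfrac32\sigma'\sigma_3,
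\end{equation}
where $b_1=2(E^2-1)^2$ and $b_2=2E^4+6E^2+\frac34$. Note that $b_1$ and $b_2$ have no common zero.

Now let $E,m$ be either complex numbers, or Laurent polynomials in a variable $\varepsilon$. We give \emph{weight} $1$ to $w$ and $p$, weight $0$ to $\RR$ and $\log v$, and a negative integer weight to $\varepsilon$. A bar denotes the part of highest weight, in which we then put $\varepsilon=1$.

\begin{thm}\label{thm:leading}
Suppose that there is a nonconstant formal integral of degree at most $d$ in $p$, which is a Laurent polynomial in $\varepsilon$. Suppose that all terms of $\Lambda-1$ have negative weight, and that $\bar\chi$ is a polynomial in $1/p$ whose coefficient of $1/p$ is $y_1=cU^{-1}+O(U^{-2})$, $c\ne0$. Then there is $\bar I\in\C[U,p^{\pm1}]$ such that $\{\bar\chi,\bar I\}=0$, and $\bar I(U-v/p^2,p)=\bar F$ for some formal integral $F$. The top term of $\bar I$ is $a(U)p^n$, where $1\le n\le d$, $\deg a=n$, and $ay_1^n$ is constant.
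\end{thm}

\begin{proof}
Solving \eqref{normal} by descending induction in the power of $p$, we see that a formal integral has the form
\begin{equation}\label{FI}
F=\Phi\Bigl(\sum_{i\ge0}\tfrac1{i!}(\log v)^i(\ad\chi)^iI\Bigr),\qquad I=I(U,p).
\end{equation}
Differentiation with respect to $\log v$ takes formal integrals to formal integrals, and replaces $I$ by $\{\chi,I\}$. So $(\ad\chi)^iI=0$ for large $i$. We replace $I$ by the last nonconstant member of this sequence, and subtract its constant term. Then $I\neq0$, and $\{\chi,I\}$ is constant.

By \eqref{terms}, the weight-preserving part of $\Phi$ is $e^{\ad(v/p)}$, while the rest of $\Phi$ and $\ad\chi$ lower the weight. Therefore $\bar F=\sum_i\frac1{i!}(-v/p^2)^i\,\partial_U^i\bar I$. But $F$ contains finitely many powers of $p$, and its order in $w$ is finite. Hence $\bar I$ is a Laurent polynomial in $p$ and a polynomial in $U$.

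The bracket $\{\bar\chi,\bar I\}$ is a constant $c_0$. The series $c_0\bar\chi=\{\bar\chi^2/2,\bar I\}$ is the sum of a $U$-derivative and a $p$-derivative of series without logarithms, so it does not contain $U^{-1}p^{-1}$. Thus $c_0=0$. The top term of the bracket gives $a'y_1+nay_1'=0$, so $ay_1^n$ is constant and $n=\deg a\ge0$. Finally, $n\ne0$ because $\bar I$ has no constant term.
\end{proof}

\subsection{Commuting Laurent polynomials.}

\begin{thm}\label{thm:luroth}
Let $\bar\chi=y_1p^{-1}+\dots+y_Np^{-N}$, where $y_j\in\F$ and $y_1\neq0$. If $\bar\chi$ commutes with some $\bar I\in\F[p^{\pm1}]$ of positive degree in $p$, then all $y_j/y_1^j$ are constant.
\end{thm}

\begin{proof}
The derivation $\partial_U-(\bar\chi_U/\bar\chi_p)\partial_p$ of $\F(p)$ kills $\bar\chi$ and $\bar I$. Hence it kills the coefficients of the minimal polynomial of $\bar I$ over $\F(\bar\chi)$, so they lie in $\C(\bar\chi)$. Thus $\bar\chi$ and $\bar I$ are functions on a complex algebraic curve. Over $\F$ this curve is covered by the $p$-line, so it has genus zero, and $\C(\bar\chi,\bar I)=\C(Y)$ for some $Y\in\F(p)$.

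The points $p=0$ and $p=\infty$ are mapped to a pole and to a zero of $\bar\chi$, which are complex points of the curve. We may assume that these are $Y=\infty$ and $Y=0$. Then $Y$ has no pole except $p=0$, because $\bar\chi$ has none. The function $\bar I$ has a pole at $Y=0$, and it has no poles with $p\ne0,\infty$. So $Y$ has no zero except $p=\infty$. This zero is simple, since it is a simple zero of $\bar\chi$. Therefore $Y=y/p$ with $y\in\F$, and $\bar\chi$ is a polynomial in $Y$ with complex coefficients.
\end{proof}

\section{Proof of Theorem \ref{thm:main}.}

We assume that a nontrivial invariant Killing tensor exists, and take the formal integral of Theorem \ref{thm:formal}. Choose $E_0\in\C$ with
$$E_0^2=\frac{Q^2-3M^2}{12M^2}.$$
By Theorem \ref{thm:Lambda}, $\chi_1=6M^2(E^2-E_0^2)\,U^{-1}+O(U^{-2})$.

\subsection{The multipole moments of the metric determine those of the scalar field.}\label{step1}

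For generic numbers $E,m$ we apply Theorem \ref{thm:leading} with $\bar\chi=\chi_1/p$. It gives a polynomial $a$ of degree $n\in\{1,\dots,d\}$ such that $a'\chi_1+na\chi_1'=0$.

Let $E\to E_0$ along a sequence with the same $n$. After normalizing $a$ and passing to a subsequence, we obtain a nonzero polynomial of degree at most $n$ which satisfies the same equation at $E=E_0$. If $\chi_1|_{E=E_0}$ were not zero, it would start with $U^{-j}$ for some $j\ge2$, and this polynomial would have degree $nj>n$. So $\chi_1|_{E=E_0}=0$, that is,
\begin{equation}\label{sigma}
M^2\sigma^2=Q^2h,\qquad\chi_1=6(E^2-E_0^2)\,h .
\end{equation}
Since $\sigma\ne0$, this proves the theorem in the case $Q=0$. From now on $Q\ne0$ and $J\ne0$.

\subsection{The series $S$ is algebraic.}

Fix generic $E,m$, and take $F$, $a$, $n$ from Theorem \ref{thm:leading}. By \eqref{sigma}, $ah^n$ is constant. We claim that
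\begin{equation}\label{S}
S=\sum_{x:\ a(x)=0}(U-x)^{-1/2}\,S_x\Bigl(\frac1{U-x}\Bigr)\qquad\text{for some polynomials }S_x .
\end{equation}

Put $\tau=w/p$, $X=U-\tau^2$ and $\DD=\partial_\tau+2\tau\partial_U$, so that $\DD X=0$. The part of $F$ of weight $n$ is $p^na(X)$. By \eqref{FI}, $\log v$ occurs only in weights at most $n-2$. So the part of weight $n-1$ is $p^{n-1}A$ with $A\in\RR[\tau^{\pm1}]$. The part of weight $n-3$ of \eqref{flow} is
$$\DD\bigl(A+2\tau a'(X)\Lambda_1\bigr)=-2n\,a(X)\Lambda_1'.$$
Since $\Lambda_1=(E^2+1)S$, it follows that $a(X)S'=\DD A_1$ for a Laurent polynomial $A_1$ in $\tau$. We may take $A_1$ odd. It has no negative powers, because the derivative of the lowest one could not cancel.

Let $k_0=1$ and $k_{i+1}=-(i+\frac12)k_i$. For $N\ge n$ define a linear map by $L_N(c(U)\tau^{2i})=k_ic^{(N-i)}$, $i\le N$. It vanishes on
$$\DD(c\tau^{2i+1})=(2i+1)c\tau^{2i}+2c'\tau^{2i+2},\qquad i<N.$$
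The map $y\mapsto L_n(a(X)y)$ is a linear differential operator of order $n$ with polynomial coefficients, and $L_N(a(X)y)=\partial_U^{N-n}L_n(a(X)y)$. On $U^{1/2}\C((1/U))$ the operator $\partial_U$ is injective. So if $y$ lies in this space and $a(X)y$ is $\DD$ of an odd polynomial in $\tau$, then $y$ solves the differential equation $L_n(a(X)y)=0$.

This applies to $y=S'$. It also applies to $y=(U-x)^{-l-1/2}$, where $x$ is a root of $a$ and $l\ge1$ does not exceed its multiplicity, because
$$(X-x)^l\,(U-x)^{-l-1/2}=\DD\int_0^{\tau/\sqrt{U-x}}(1-s^2)^{l-1}ds .$$
These $n$ functions are linearly independent, so $S'$ is a linear combination of them. This proves \eqref{S}.

\subsection{Two more relations at the energy $E_0$.}

We claim that
\begin{equation}\label{two}
Z=c\,h^3\ \text{ with }c\in\C\setminus\{0\},\qquad\qquad\chi_3|_{E=E_0,\,m=0}\in\C\,h^3 .
\end{equation}
Let $\nu\in\{1,2\}$. We restrict the formal integral to a curve in the $(E,m)$-plane, as explained after Theorem \ref{thm:formal}.

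If $E_0\ne0$, we take $E=E_0+\varepsilon$, $m=\nu/E_0$, and give $\varepsilon$ the weight $-2$. By \eqref{sigma}, the highest weight in $\chi$ is $-3$. It occurs only in the terms with $p^{-1}$ and $p^{-3}$, and $y_1=12E_0h$.

If $E_0=0$, we take $E=\varepsilon$, $m=\nu/\varepsilon$, and give $\varepsilon$ the weight $-1$. By \eqref{Lambda}, $m$ enters $\Lambda$ only through $mE=\nu$ and $m^2$, and $m^2$ occurs only in the $\Lambda_j$ with $j\ge4$. So $\Lambda-1$ has negative weight. Moreover, $\chi_{2l-1}p^{1-2l}$ has weight at most $1-2l+2\lfloor l/2\rfloor$. This is $-3$ for $l=3,4$, and is smaller for $l\ge5$. For $l=1,2$ the weight is at most $-3$ by \eqref{sigma} and \eqref{chi3}. So $\bar\chi$ is again a polynomial in $1/p$, now with $y_1=6h$.

In both cases, by \eqref{chi3}, the coefficient of $p^{-3}$ in $\bar\chi$ is
$$-4\nu(2E_0^2+3)Z+\chi_3|_{E=E_0,\,m=0}.$$
By Theorems \ref{thm:leading} and \ref{thm:luroth} it is a constant multiple of $h^3$, for both values of $\nu$. We have $2E_0^2+3=(Q^2+15M^2)/(6M^2)\ne0$, and $Z\ne0$ by \eqref{hZ}. This proves \eqref{two}.

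\subsection{Explicit form of $W$ and $\tW$.}

Let $\LL\subset\F$ be the field generated over $\C(U)$ by the $\sqrt{U-x}$ with $a(x)=0$. It contains $S$, by \eqref{S}. Since $ah^n$ is constant, $h^n$ and $h'/h$ are rational. The first relation in \eqref{two} gives
\begin{equation}\label{logW}
\frac{W'}W=\frac{h'}{2h}+\frac c2h^2,\qquad\frac{\tW'}\tW=\frac{h'}{2h}-\frac c2h^2 .
\end{equation}
Hence $ch^2D=2S'-Sh'/h\in\LL$. Squaring, we get $h^4(S^2-4h)\in\LL$.

Suppose that $h\notin\LL$. Then an automorphism of $\LL(h)$ over $\LL$ multiplies $h$ by a root of unity $\eta\ne1$, and we obtain $(\eta^4-1)S^2=4(\eta^5-1)h$. Since $h\notin\LL$, this forces $\eta^5=1$, and then $\eta^4=1$, a contradiction. So $h$, $D$, $W$ and $\tW$ lie in $\LL$.

Every automorphism of $\LL$ over $\C(U)$ has order at most two and multiplies $h$ by a root of unity. So $h^2$ is rational. Since $h^{-2n}$ is a polynomial, so is $h^{-2}$. By \eqref{hZ},
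$$h=M^2\bigl((U-x_1)(U-x_2)\bigr)^{-1/2},$$
and the roots of $a$ are $x_1$ and $x_2$. They are distinct: otherwise, by \eqref{logW}, the logarithmic derivative of the algebraic function $W$ would have a double pole.

Now we integrate \eqref{logW}. The exponents of $W$ at $x_1$ and $x_2$ have sum $-\frac12$, and they lie in $\frac12\mathbb Z$ because $W\in\LL$. After possibly exchanging $x_1$ and $x_2$, we obtain
\begin{equation}\label{W}
W=M\frac{(U-x_2)^{k/2}}{(U-x_1)^{(k+1)/2}},\qquad\tW=M\frac{(U-x_1)^{k/2}}{(U-x_2)^{(k+1)/2}}
\end{equation}
with an integer $k\ge0$. This integer is even. Indeed, for odd $k$ we would have $W\in\sqrt{U-x_2}\,\C(U)$ and $\tW\in\sqrt{U-x_1}\,\C(U)$. Then $W$ would be the summand of \eqref{S} with $x=x_2$, which has no pole at $x_1$.

\subsection{A logarithm that cannot cancel.}

Write $x_{1,2}=x_0\pm i\ell$ and put
$$U=x_0+\ell\cot\vartheta,\qquad s=\sin\vartheta,\qquad\beta=k+\tfrac12\in\{\tfrac12,\tfrac52,\tfrac92,\dots\}.$$
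By \eqref{W} and \eqref{sigma},
$$W=M\sqrt{s/\ell}\,e^{i\beta\vartheta},\qquad\tW=M\sqrt{s/\ell}\,e^{-i\beta\vartheta},\qquad\sigma=Q\sqrt{s/\ell},\qquad h=M^2s/\ell .$$
The equation \eqref{equ} becomes $\ell^3u''=\frac12(M^2+Q^2)s^3\cos^2\vartheta+2M^2\beta^2s^5$. Its solution is
$$
\ell u=\kappa_0\cot\vartheta+\frac{\kappa_1}s+\kappa_2s+\mathrm{const},\qquad\kappa_1=\frac{M^2+Q^2+8M^2\beta^2}6,\quad\kappa_2=\frac{M^2+Q^2-4M^2\beta^2}6,
$$
with a constant $\kappa_0$. Also, $\Omega_0'=2ch^3$ shows that $\Omega_0$ is a linear function of $\cos\vartheta$. Thus all elements of $\PP$ are algebraic functions of $U$, and $W_3,\tW_3,\sigma_3$ are primitives of algebraic functions. By \eqref{chi3} and the second relation in \eqref{two}, the function
\begin{equation}\label{last}
(b_1W'+b_2\tW')W_3+(b_1\tW'+b_2W')\tW_3+\tfrac32\sigma'\sigma_3,\qquad\text{taken at }E=E_0,
\end{equation}
is algebraic.

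We continue it analytically to a neighborhood of $x_1$ and look for $\log(U-x_1)$. Integrating \eqref{W3} by parts, we see that, up to algebraic functions,
$$W_3=\int W\,(h'-\tfrac14u')\,dU,\qquad\tW_3=\int\tW\,(h'-\tfrac14u')\,dU,\qquad\sigma_3=-\tfrac14\int\sigma u'\,dU,$$
where
$$\ell^2(h'-\tfrac14u')=-\tfrac14\kappa_0+q,\qquad q=\bigl(-\tfrac14\kappa_1+(\tfrac14\kappa_2-M^2)s^2\bigr)\cos\vartheta .$$
At $x_1$ the Puiseux exponents of $q$ and $W$ lie in $\frac12+\mathbb Z$, those of $\sigma u'$ lie in $\frac14+\frac12\mathbb Z$, and $\tW$ is holomorphic. So $\tW_3$ and $\sigma_3$ contain no logarithm. The coefficient $b_1W'+b_2\tW'$ in \eqref{last} is not zero, since $(b_1,b_2)\ne(0,0)$ and $W',\tW'$ are linearly independent. Hence $W_3$ contains no logarithm either. This means that $Wq\,dU$ has zero residue at $x_1$.

Let us compute this residue. A local parameter over $x_1$ is $e^{-i\vartheta}$, and $dU=-\ell s^{-2}d\vartheta$. Let $\langle y\rangle$ denote the constant term of $ye^{i\beta\vartheta}$ in its expansion in this parameter. The residue is a nonzero multiple of $\langle s^{-3/2}q\rangle$. We have $\langle y_\vartheta\rangle=-i\beta\langle y\rangle$, and
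$$
s^{-3/2}q=\Bigl(\tfrac12\kappa_1s^{-1/2}+\tfrac23(\tfrac14\kappa_2-M^2)s^{3/2}\Bigr)_\vartheta,\qquad(s^{3/2})_{\vartheta\vartheta}=\tfrac34s^{-1/2}-\tfrac94s^{3/2}.
$$
The second identity gives $\langle s^{-1/2}\rangle=\frac43(\frac94-\beta^2)\langle s^{3/2}\rangle$. The first one then gives
$$\langle s^{-3/2}q\rangle=-\tfrac23i\beta\,\langle s^{3/2}\rangle\Bigl(\kappa_1(\tfrac94-\beta^2)+\tfrac14\kappa_2-M^2\Bigr).$$
The function $s^{3/2}e^{i\beta\vartheta}$ is a nonzero multiple of $e^{i(k+2)\vartheta}(1-e^{-2i\vartheta})^{3/2}$. Since $k$ is even, $\langle s^{3/2}\rangle$ is a nonzero multiple of $\binom{3/2}{k/2+1}\ne0$. So the last bracket vanishes. Substituting $\kappa_1$ and $\kappa_2$, we obtain
\begin{equation}\label{final}
Q^2(5-2\beta^2)=M^2(4\beta^2-1)(4\beta^2-7).
\end{equation}
For $\beta=\frac12$ this says that $Q=0$, which we have excluded. For $\beta\ge\frac52$ the left-hand side is negative and the right-hand side is positive. This contradiction proves Theorem \ref{thm:main}.

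\begin{rem}
The Kerr metric has $Q=0$ and $\beta=\frac12$, and so satisfies \eqref{final}, as it must. The terms $\T$ and $\T_0$ do change $\chi_3$, but only by an algebraic function. This is why \eqref{final} is the same in all the theories considered.
\end{rem}

\begin{rem}
The homogeneous components of an integral which is analytic in the momenta near the zero section are Killing tensors, so Theorem \ref{thm:main} applies to such integrals too. If the exterior of the black hole is real-analytic, a local Killing tensor extends along every path. In this case there are no nontrivial invariant Killing tensors on any connected open subset of the exterior.
\end{rem}

\section{Open problems}

\subsection{Null geodesics}

Our proof varies the ratio $E^2/\mu^2$. For null geodesics we have $\mu=0$, and this freedom is lost.

\vspace{1ex}
{\it Can a rotating solution of \eqref{field} with a long-range scalar field have a conformal Killing tensor which is independent of $p_t$ and $p_\varphi$ on the null cone?}
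\vspace{1ex}

\subsection{Chern--Simons black holes with large coupling}

In case (A) of Corollary \ref{cor}, a topological identity guarantees that the scalar field is long-range. We do not know such an identity in the Chern--Simons case.

\vspace{1ex}
{\it Does every rotating black hole of dynamical Chern--Simons gravity have a nonzero scalar multipole moment?}
\vspace{1ex}

By Theorem \ref{thm:main}, a positive answer would remove the assumption on the dipole moment from case (B).

\end{document}
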